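# Simulated annealing reaches the rate-distortion function in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Weissman proved that a single-site Gibbs sampler on "empirical entropy plus distortion" is a universal lossy compressor, provided the number of iterations tends to infinity before the input length $n$ does. We show that $n(\log n)^{O(1)}$ single-site updates with geometric cooling suffice for every stationary ergodic source, when the entropy is computed on disjoint blocks with a small pseudo-count. One run suffices at all but countably many slopes, and $O(\log n)$ runs suffice at every slope. This holds although the chain can be trapped for $\exp(n^{1-o(1)})$ steps at its final temperature. For the unmodified energy we show that $e^{o(n)}$ updates suffice.

## 1. Background and results

Let $\mathcal X,\mathcal Y$ be finite alphabets with $|\mathcal Y|\ge2$. Let $d:\mathcal X\times\mathcal Y\to[0,\infty)$ be a distortion measure, extended additively to strings. Logarithms are natural and code lengths are in nats. The input $x\in\mathcal X^n$ is the initial segment of a stationary ergodic source with entropy rate $\bar H$ and rate-distortion function $R$. For $\alpha>0$ put

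$$\Lambda(\alpha)=\min_D\,[R(D)+\alpha D],\qquad J(y)=\frac{\ell_{\rm LZ}(y)+\alpha d(x,y)}n,$$

where $\ell_{\rm LZ}$ is the Lempel–Ziv code length. The Jalali–Weissman energy is

$$\mathcal E_k(y)=nH_k(y)+\alpha d(x,y),\qquad nH_k(y)=\min_\theta\sum_{i=1}^n-\log\theta(y_i\mid y_{i-k}^{i-1}),$$

where $\theta$ ranges over conditional distributions. We take indices cyclically. This changes the energy of [1] by $O(k\log n)$, which affects no estimate below.

A *heat-bath update* for an energy $\mathcal E$ at inverse temperature $\beta$ picks a uniformly random position and resamples that symbol with probabilities proportional to $e^{-\beta\mathcal E}$.

### Previous results

The main theorem of Jalali and Weissman [1, Theorem 2] concerns the output $Y$ of $r$ heat-bath updates for $\mathcal E_k$, with $k\to\infty$ and $k=o(\log n)$. It states that

$$\lim_{n\to\infty}\lim_{r\to\infty}J(Y)=\Lambda(\alpha).$$

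No bound on $r$ is given. Their schedule has $\beta_t\le\log(t/n+1)/(n\Delta)$, where $\Delta$ is the largest single-site energy change. It therefore takes $e^{\Omega(n)}$ steps before an update differs appreciably from uniform resampling. They leave the convergence rate open.

Baron and Weissman [3] extended the theorem to analog sources, with the same iterated limit. Jalali, Montanari and Weissman [4] noted that no useful iteration bound was known. They replaced annealing by a Viterbi search, whose universality guarantee requires solving a high-dimensional concave minimization problem. I know of no earlier subexponential iteration bound for single-site annealing of the reconstruction string.

Fast lossy compression by other methods is known. For memoryless sources, there are near-linear-time schemes based on short random codebooks [5, 6] and polar codes [7]. Exhaustive codebook design on sufficiently short blocks, in the manner of [8], is also fast and is universal. The question here is whether annealing itself finds an optimal code quickly.

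### New results

Let $N=\lfloor n/L\rfloor$ and cut $x$ and $y$ into $N$ blocks of length $L$. The last $n-NL$ symbols of $y$ are held fixed. Let $q$ be the empirical distribution of the blocks of $y$, let $\tau=|\mathcal Y|^{-2L}$, and define

$$\mathcal E^{\rm blk}(y)=-N\sum_{b\in\mathcal Y^L}(q(b)+\tau)\log(q(b)+\tau)+\alpha d(x,y).$$

Given a table of block counts, a heat-bath update costs $O(|\mathcal Y|)$ arithmetic operations.

The function $\Lambda$ is concave. Put $\omega(\alpha)=\alpha[\Lambda'(\alpha-)-\Lambda'(\alpha+)]$. This vanishes unless $R$ has a straight segment of slope $-\alpha$, so it vanishes for all but countably many $\alpha$.

**Theorem 1.** There is a constant $C$, depending only on the alphabets, $d$ and an upper bound on $\alpha$, with the following property. Let $L\to\infty$, $L=o(\log n)$, and

$$n(e^L\log n)^C\le r\le n^{5/4}.$$

From any initial string, perform $r$ heat-bath updates for $\mathcal E^{\rm blk}$ with $\beta_t=\frac12\,4^{t/r}$, and call the result $Y$. For every stationary ergodic source, the following hold almost surely.

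**(a)** $\Lambda(\alpha)\le\liminf_n J(Y)\le\limsup_n J(Y)\le\Lambda(\alpha)+\omega(\alpha)$.

**(b)** Run the algorithm at the slopes $\alpha+1/j$ for $1\le j\le\log n$, and keep the output with the least cost $J$ at slope $\alpha$. This cost tends to $\Lambda(\alpha)$, whatever the value of $\omega(\alpha)$.

Taking $L=\lceil\log\log n\rceil$ gives $n(\log n)^{O(1)}$ updates in total. The proof also gives (a) with $\mathcal E_k(Y)/n$ in place of $J(Y)$ whenever $k/L\to\infty$ and $k=o(\log n)$. So when $\omega(\alpha)=0$, the output minimizes the original energy to within $o(n)$.

For the original sampler, changing only the temperature, we prove the following.

**Theorem 2.** Let $k\to\infty$, $k=o(\log n)$ and $r\ge\exp(n2^{-\sqrt k/3})$. Let $Y$ be the result of $r$ heat-bath updates for $\mathcal E_k$ at $\beta=k$, from any initial string. Then $J(Y)\to\Lambda(\alpha)$ almost surely, for every $\alpha>0$ and every stationary ergodic source.

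The near-linear bound is proved only for the sampler driven by $\mathcal E^{\rm blk}$. A polynomial bound for the sampler driven by $\mathcal E_k$ remains open.

### Method

For $\beta\le1$ the free energy is convex, and at $\beta=1$ the chain finds a nearly optimal test channel. This is not yet a good code: its entropy exceeds its mutual information by the conditional entropy $h$ of a reconstruction block given the source block.

For $\beta>1$ the free energy is nonconvex, and the chain spends almost all its time near stable critical points. At such a point, a fraction at least $1-1/\beta$ of the uses of each codeword are nearly determined by the source block. Combined with a converse coding theorem, this gives a differential inequality along the cooling path that forces $h$ to be small.

Several ingredients have precedents. The fixed-point equation at $\beta=1$ is Blahut's [11]. Hessian conditions along a cooling path appear in deterministic annealing [12], and a similar interpolation between information and entropy appears in [13]. Dissipation is used to study slowly mixing chains in [14]. Comparing two trajectories to escape a saddle follows [15]. Lemma 6 combines ideas of Ornstein–Weiss [16] and Kieffer [17]. Section 5 uses the path method, as in [18].

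We use four known facts.

- **(F1)** If $k=o(\log n)$, then $\ell_{\rm LZ}(y)/n\le H_k(y)+o(1)$ uniformly in $y$ [9].
- **(F2)** Almost surely, $\liminf_n\min_yJ(y)\ge\Lambda(\alpha)$ [2, Theorem 5].
- **(F3)** If $k\to\infty$ and $k=o(\log n)$, then $\min_y\mathcal E_k(y)/n\to\Lambda(\alpha)$ almost surely [1, Theorem 1 and its proof].
- **(F4)** Every sequence of lossless prefix codes has $\liminf_n(\text{length})/n\ge\bar H$ almost surely [10, Chapter II].

## 2. The dynamics

This section holds uniformly over all inputs $x$ and initial strings, for large $n$. Constants in $O(\cdot)$ depend only on the alphabets, $d$ and the bound on $\alpha$. We write $|\cdot|$ for the Euclidean norm. All dimensions are $e^{O(L)}=N^{o(1)}$.

### 2.1 The chain of joint types

Let $P$ be the empirical distribution of the source blocks, with support $\mathcal A$, and let $\mathcal B=\mathcal Y^L$. Let $\mathcal Z$ be the set of distributions on $\mathcal A\times\mathcal B$ with first marginal $P$.

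For $(A,B)\sim z\in\mathcal Z$, write $q$ for the law of $B$, $I(z)=I(A;B)$ and $h(z)=H(B\mid A)$. With $c(a,b)=\alpha d(a,b)$, define

$$U(z)=-\sum_b(q(b)+\tau)\log(q(b)+\tau)+\mathbb E_zc,\qquad G_s(z)=I(z)+\mathbb E_zc+s\,h(z).$$

Up to an additive constant, $\mathcal E^{\rm blk}=NU$. Since $|\mathcal B|\tau\log(1/\tau)=o(1)$,

$$U-h/\beta=G_s+o(1)\qquad\text{when }s=1-1/\beta.\tag{1}$$

Put $s_t=1-1/\beta_t$, which increases from $-1$ to $1/2$. Both $s_t$ and $\beta_t$ have increments at most $3/r$.

Given $q$ and $\beta\in[1/2,2]$, define the channel

$$\pi(b\mid a)\propto(q(b)+\tau)^\beta e^{-\beta c(a,b)}.$$

Write $b\sim b'$ if these words differ in exactly one coordinate. In that case set

$$\kappa_a(b,b')=\frac{\pi(b'\mid a)}{L\sum_{b''}\pi(b''\mid a)},\qquad m_a(b,b')=\pi(b\mid a)\kappa_a(b,b'),$$

where $b''$ ranges over the words agreeing with $b$ off that coordinate. Then $m_a$ is symmetric. The quantities $\pi,\kappa,m$ lie in $[e^{-O(L)},1]$, and their first two derivatives in $(q,\beta)$ are bounded by $e^{O(L)}$.

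Let $Z_t\in\mathcal Z$ be the joint empirical distribution of the block pairs at time $t$, and let $\xi_t=N(Z_{t+1}-Z_t)$. A Taylor expansion of $U$ shows that $\xi_t=\mathbf 1_{a,b'}-\mathbf 1_{a,b}$ with conditional probability

$$Z_t(a,b)\,\kappa_a(b,b')\,\bigl(1+O(1/(N\tau))\bigr),\qquad b\sim b'.\tag{2}$$

Otherwise $\xi_t=0$. Define the flux $F$, the Laplacian $K_a$ and the drift $V$ by

$$F_a(b,b')=z(a,b)\kappa_a(b,b')-z(a,b')\kappa_a(b',b),$$

$$(K_af)(b)=\sum_{b'\sim b}m_a(b,b')(f(b)-f(b')),\qquad V_a=-K_a(z_a/\pi_a).$$

Here $z_a=z(a,\cdot)$, $\pi_a=\pi(\cdot\mid a)$, and division is coordinatewise. In $|F|$ each unordered edge is counted once. A subscript $t$ means evaluation at $(Z_t,\beta_t)$.

We have $V_a(b)=-\sum_{b'\sim b}F_a(b,b')$. By (2), the conditional mean of $\xi_t$ is within $N^{-1+o(1)}$ of $V_t$. Also

$$|V|+|z-P\pi|\le e^{O(L)}|F|,\tag{3}$$

where $P\pi$ is the joint law $P(a)\pi(b\mid a)$. To see the second bound, note that $F_a(b,b')/m_a(b,b')$ is the difference of $z_a/\pi_a$ across an edge. The graph has diameter $L$, and the $\pi_a$-mean of $z_a/\pi_a$ is $P(a)$.

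### 2.2 Dissipation

**Lemma 3.** With probability at least $1-n^{-3}$, for all $0\le t_1\le t_2\le r$,

$$G_{s_{t_2}}(Z_{t_2})-G_{s_{t_1}}(Z_{t_1})+\frac1{4N}\sum|F_t|^2\le\sum(s_{t+1}-s_t)h(Z_t)+o(1),\tag{4}$$

$$\Bigl|Z_{t_2}-Z_{t_1}-\frac1N\sum V_t\Bigr|\le N^{-1/4}.\tag{5}$$

The sums are over $t_1\le t<t_2$.

*Proof.* Let $\sigma=N^{-1/2}$ and define

$$h^\sigma(z)=-\sum_{a,b}(z(a,b)+\sigma)\log(z(a,b)+\sigma)-H(P),\qquad\Phi_\beta=U-h^\sigma/\beta.$$

Then $h^\sigma=h+o(1)$, and $\Phi_\beta=G_s+o(1)$ by (1).

For an edge, put $u=(z(a,b)+\sigma)\kappa_a(b,b')$ and $u'=(z(a,b')+\sigma)\kappa_a(b',b)$. The move $(a,b)\to(a,b')$ changes $\Phi_\beta$ by

$$-\frac1{\beta N}\log\frac u{u'}+O(N^{-3/2}).$$

We have $F_a(b,b')=u-u'+O(\sigma)$ and $|\log(u/u')|=O(\log N)$. Since $u,u'\le2$, also $(u-u')\log(u/u')\ge(u-u')^2/2$. Pairing opposite moves in (2), the expected change of $\Phi_{\beta_t}$ in one step is therefore at most

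$$-|F_t|^2/(4N)+N^{-3/2+o(1)}.$$

Changing $\beta_t$ to $\beta_{t+1}$ then adds $(s_{t+1}-s_t)(h(Z_t)+o(1))$. The errors sum to $o(1)$ because $r\le N^{5/4+o(1)}$.

The martingale parts of $\Phi$ and of each coordinate of $Z$ have increments at most $N^{-1+o(1)}$. By Azuma's inequality they all stay below $N^{-1/3}$ in absolute value, except with probability $\exp(-N^{1/12-o(1)})$. This gives (4) and (5). ∎

### 2.3 Escape from unstable points

Put $W=e^L\log n=N^{o(1)}$, $T=\lceil W^{c_1}\rceil$ and $\rho=W^{-c_2}$. The constants $c_1,c_2,c_3,C$ are chosen sufficiently large in that order. Constants in $O(L)$ do not depend on them. In particular, $\beta_t$ varies by at most $\rho$ during $TN$ steps.

Call $(z,\beta)$ *unstable* if $|F|\le\rho$ and, for some $b$,

$$\beta v_b\ge q(b)+2\tau,\qquad\text{where }v_b=\sum_aP(a)\pi(b\mid a)(1-\pi(b\mid a)).\tag{6}$$

**Lemma 4.** Suppose the state at a time $t_0\le r-TN$ is unstable. With conditional probability at least $e^{-O(L)}$, the chain leaves the ball $|z-Z_{t_0}|\le\rho$ within $TN$ steps.

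*Proof.* Below, $q,\beta,\pi,K_a$ have their values at time $t_0$.

*Step 1: linearization.* We work in the space of arrays $w$ with $\sum_bw(a,b)=0$ for every $a$. Write $\bar w=\sum_aw_a$. To handle rare source blocks, put $\tilde P(a)=P(a)+\rho$. Define

$$(\Psi w)_a=-K_a\Bigl(\frac{w_a}{\pi_a}-\beta\tilde P(a)\frac{\bar w}{q+\tau}\Bigr).$$

Regard $V$ as a function of independent variables $(z,q,\beta)$. Its derivative at $(P\pi,q,\beta)$ in the direction $(w,\bar w,0)$ is this expression with $P$ in place of $\tilde P$. The derivative of $K_a$ contributes nothing, because $z_a/\pi_a$ is constant there and $K_a$ always annihilates constants.

By (3) and the bounds on second derivatives, for $z',z''\in\mathcal Z$ in the ball and at all times under consideration,

$$|V(z')-V(z'')-\Psi(z'-z'')|\le e^{O(L)}\rho\,|z'-z''|.\tag{7}$$

On vectors with sum zero, the eigenvalues of $K_a$ lie in $[e^{-O(L)},2]$. Define the inner product

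$$\langle w,w'\rangle=\sum_a\frac{w_a\cdot K_a^{-1}w'_a}{\tilde P(a)}.$$

Its norm satisfies $|w|/2\le\|w\|\le e^{O(L)}\rho^{-1/2}|w|$. The operator $\Psi$ is self-adjoint for it, since

$$\langle w',\Psi w\rangle=\beta\sum_b\frac{\bar w(b)\bar w'(b)}{q(b)+\tau}-\sum_{a,b}\frac{w(a,b)w'(a,b)}{\tilde P(a)\pi(b\mid a)}.$$

For $b$ as in (6), take $w(a,b')=P(a)\pi(b'\mid a)(\mathbf 1_{b'=b}-\pi(b\mid a))$. Then $\|w\|\le e^{O(L)}$, $\bar w(b)=v_b$, and

$$\langle w,\Psi w\rangle\ge\frac{\beta v_b^2}{q(b)+\tau}-v_b\ge\frac\tau2.$$

Hence the largest eigenvalue $\lambda$ of $\Psi$ is at least $e^{-O(L)}$. All eigenvalues have modulus at most $e^{O(L)}$, which bounds the Euclidean operator norm of $\Psi$.

*Step 2: noise in the unstable direction.* Let $w^*$ be an eigenvector for $\lambda$ with $\|w^*\|=1$, and put $f_a=K_a^{-1}w^*_a/\tilde P(a)$. Then $\langle w^*,w\rangle=f\cdot w$ and $\sum_a\tilde P(a)f_a\cdot K_af_a=1$.

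Take the dot product of $(\Psi w^*)_a=\lambda w_a^*$ with $f_a/\tilde P(a)$. Dropping a nonpositive term gives

$$\lambda f_a\cdot K_af_a\le\beta\,(K_af_a)\cdot\frac{\bar w^*}{q+\tau}\le e^{O(L)}|f_a|.$$

Thus $|f|\le e^{O(L)}$, and so $\sum_aP(a)f_a\cdot K_af_a\ge3/4$.

Inside the ball, (2) and (3) show that $f\cdot\xi_t$ has conditional mean $0$ and second moment $2\sum_aP(a)f_a\cdot K_af_a$, both up to errors $e^{O(L)}\rho$. Its conditional variance is therefore at least $1$. A move in row $a$ has probability at most $P(a)$, so the conditional mean of $\|\xi_t\|^2$ is at most $e^{O(L)}$.

*Step 3: two copies.* Shift time so that $t_0=0$. Run two independent copies from the given state, and let $\Delta_t$ be the difference of their types. Until one copy leaves the ball, (7) gives

$$\Delta_{t+1}=(1+\Psi/N)\Delta_t+(\epsilon_t+\zeta_t)/N,$$

where $\epsilon_t$ is determined by the past and $\zeta_t$ is conditionally centered. With expectations conditional on the past,

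$$\|\epsilon_t\|\le e^{O(L)}\rho^{1/2}\|\Delta_t\|+N^{-1+o(1)},$$

$$\mathbb E\|\zeta_t\|^2\le e^{O(L)},\qquad|f\cdot\zeta_t|\le e^{O(L)},\qquad\mathbb E(f\cdot\zeta_t)^2\ge1.$$

After a copy leaves, define $\Delta_t$ by the same recursion, with $\epsilon_t=0$ and $\zeta_t=\pm w^*$ with independent fair signs. These bounds remain true.

Let $\mu=1+\lambda/N$. Then $\Theta=(1+\Psi/N)/\mu$ is a self-adjoint contraction fixing $w^*$, and

$$\mu^{-t}\Delta_t=\frac1N\sum_{j<t}\mu^{-j-1}\Theta^{t-1-j}(\epsilon_j+\zeta_j).\tag{8}$$

Choose $c_1$ so that $\mu^{TN}\ge N$. Define $\chi,S\ge0$ by

$$\chi^2=N^{-2}\sum_{j=1}^{TN}\mu^{-2j},\qquad S^2=\max_{t\le TN}\mathbb E\|\mu^{-t}\Delta_t\|^2.$$

Then $\chi^2\ge1/(6\lambda N)$, so $\chi\ge N^{-1/2-o(1)}$.

The $\zeta$ terms in (8) are orthogonal in $L^2$, and their sum has $L^2$ norm at most $e^{O(L)}\chi$. The $\epsilon$ terms contribute at most $e^{O(L)}\rho^{1/2}TS+N^{-1+o(1)}$. For large $c_2$ it follows that $S\le e^{O(L)}\chi$. Consequently

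$$\mu^{-TN}f\cdot\Delta_{TN}=\Gamma+\Gamma',\qquad\Gamma=\frac1N\sum_{j<TN}\mu^{-j-1}f\cdot\zeta_j,$$

where $\Gamma'$ has $L^2$ norm at most $e^{O(L)}\rho^{1/2}T\chi$.

We have $\mathbb E\Gamma^2\ge\chi^2$, and Azuma's inequality gives $\mathbb E\Gamma^4\le e^{O(L)}\chi^4$. By the Paley–Zygmund inequality, $\Pr(|\Gamma|\ge\chi/2)\ge2p$ with $p=e^{-O(L)}$. For large $c_2$, Chebyshev's inequality gives $\Pr(|\Gamma'|\ge\chi/4)\le p$.

So with probability at least $p$,

$$|f\cdot\Delta_{TN}|\ge N\chi/4\ge N^{1/2-o(1)}.$$

If neither copy has left the ball, the left side is at most $e^{O(L)}$. Hence each copy leaves with probability at least $p/2$. ∎

### 2.4 Most times are good

**Proposition 5.** With probability at least $1-n^{-2}$, (4) holds and all but $o(r)$ times $t<r$ are *good*. A time is good if $z=Z_t$ and $s=s_t$ satisfy

$$\sum_az(a,b)\,z(b\mid a)\ge s\,q(b)-5\tau\quad\text{for every }b,\tag{9}$$

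$$G_s(z)\le\min_{\mathcal Z}G_0+o(L)\quad\text{if }s\le0.\tag{10}$$

*Proof.* Divide time into windows of $TN$ steps. Call a window *still* if $|F|\le\rho$ at its start and the chain stays within $\rho$ of its starting point.

Work on the event of Lemma 3. Suppose a window has $N^{-1}\sum|F_t|^2\le W^{-c_3}$. By (3), (5) and Cauchy–Schwarz, the displacement within it is at most

$$e^{O(L)}(TW^{-c_3})^{1/2}+N^{-1/4}.$$

At some time in the window, $|F_t|\le W^{-c_3/2}$. Since $F$ is $e^{O(L)}$-Lipschitz in $(z,\beta)$, the window is still when $c_3$ and $C$ are large.

By (4), $N^{-1}\sum_{t<r}|F_t|^2=O(L)$. So at most $J_0=W^{c_3+1}$ windows are not still.

By Lemma 4, a window with an unstable start fails to be still with conditional probability at least $p'=e^{-O(L)}$. Consider the event that there are at least $\lceil2J_0/p'\rceil$ such windows and at most $J_0$ of them fail to be still. By a Chernoff bound, it has probability at most $e^{-J_0/4}\le n^{-3}$.

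Outside this event, all but $W^{O(c_3)}$ windows are still and do not start at an unstable state. The exceptional windows, together with a final incomplete window, contain $o(r)$ steps when $C$ is large.

Consider any other window, with starting values $q,\beta,\pi$. By (3), $|Z_t-P\pi|\le e^{O(L)}\rho$ throughout it. The function $u\mapsto u^2/P(a)$ is $2$-Lipschitz on $[0,P(a)]$, and (6) fails for every $b$. Therefore

$$\sum_a\frac{Z_t(a,b)^2}{P(a)}\ge q(b)-v_b-e^{O(L)}\rho\ge(1-1/\beta)q(b)-4\tau-e^{O(L)}\rho.$$

Replacing $q,\beta$ by their values at time $t$ costs another $e^{O(L)}\rho$. This proves (9) for large $c_2$.

If $s_t\le0$, then $\beta\le1$. The function $U-h/\beta$ is then convex on $\mathcal Z$. Indeed, at a positive point $z$ with second marginal $q_z$, its Hessian form is

$$\frac1\beta\sum_{a,b}\frac{w(a,b)^2}{z(a,b)}-\sum_b\frac{\bar w(b)^2}{q_z(b)+\tau},$$

which is nonnegative by Cauchy–Schwarz.

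Let $q'$ be the second marginal of $P\pi$. Up to a function of $a$, the gradient of $U-h/\beta$ at $P\pi$ is $\log[(q+\tau)/(q'+\tau)]$, which is uniformly $o(1)$. So $P\pi$ minimizes $U-h/\beta$ to within $o(1)$.

Now use (1) and the inequality $G_s\le G_0$ for $s\le0$. Passing to $(Z_t,s_t)$ changes $G$ by $o(L)$, by continuity of entropy in total variation. This proves (10). ∎

## 3. Stable states and the rate-distortion function

Write $\Lambda=\Lambda(\alpha)$ and

$$\phi(\gamma)=\min_D[\gamma R(D)+\alpha D]=\gamma\Lambda(\alpha/\gamma).$$

For $z\in\mathcal Z$, let $\iota(a,b)=\log[z(b\mid a)/q(b)]$. From now on, error terms may depend on the infinite source sequence.

**Lemma 6.** For almost every source sequence:

**(a)** $\min_{\mathcal Z}G_0\le L\Lambda+o(L)$.

**(b)** For each rational $\gamma>0$, uniformly over $z\in\mathcal Z$ and $u:\mathcal A\times\mathcal B\to[0,1]$,

$$\mathbb E_z\bigl[u\,(\gamma\iota+c-L\phi(\gamma))\bigr]\ge-o(L).$$

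*Proof.* Fix an integer $\ell$ and $m\in(0,1/2]$. Let $\nu_\ell$ be the law of $\ell$ consecutive source symbols. Call a distribution $P'$ a *part* of $P$ if $mP'\le P$. For random blocks $(A,B)$, let $(\bar A,\bar B)$ be their restrictions to a common, independent, uniformly random window of length $\ell$.

*Window statistics.* Let $\delta(a)$ be the total variation distance between $\nu_\ell$ and the empirical law of the $\ell$-windows of a string $a$. For fixed $\ell'\ge\ell$ and a block $a$, convexity bounds $\delta(a)$ by the average of $\delta$ over the $\ell'$-windows of $a$, plus $O(\ell'/L)$.

The ergodic theorem then gives $\limsup_n\mathbb E_P\delta\le\mathbb E_{\nu_{\ell'}}\delta$. The right side tends to $0$ as $\ell'\to\infty$, again by the ergodic theorem. Hence, for $A\sim P'$, the law of $\bar A$ tends to $\nu_\ell$ uniformly over parts $P'$.

*Entropy of parts.* For each of $\ell$ offsets, tile a block by $\ell$-windows, leaving fewer than $2\ell$ symbols uncovered. Subadditivity, averaged over the offsets, gives

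$$H(A\mid B)\le\frac L\ell H(\bar A\mid\bar B)+2\ell\log|\mathcal X|.\tag{11}$$

Take $B$ constant, and let $n\to\infty$ and then $\ell\to\infty$. This shows that $H(P')\le L\bar H+o(L)$ uniformly over parts.

Describing $P$, and then the index of the block sequence within its type class, encodes $x$ with $NH(P)+o(n)$ nats. So $H(P)\ge L\bar H-o(L)$ by (F4).

Write $P=mP'+(1-m)P''$. Then $P''$ is also a part, and $H(P)\le mH(P')+(1-m)H(P'')+\log2$. It follows that $H(P')=L\bar H+o(L)$ uniformly over parts.

*Proof of (b).* Suppose $(A,B)\sim z'$, where the first marginal of $z'$ is a part. By (11) and the preceding paragraphs,

$$\frac{\gamma I(z')+\mathbb E_{z'}c}L\ge\frac{\gamma I(\bar A;\bar B)+\alpha\mathbb Ed(\bar A,\bar B)}\ell-\gamma\Bigl(\frac{H(\nu_\ell)}\ell-\bar H\Bigr)-o(1).$$

The function $R$ is at most the $\ell$-th order rate-distortion function. By uniform continuity in the law of $\bar A$, the first term on the right is therefore at least $\phi(\gamma)-o(1)$. Letting $\ell\to\infty$ gives, uniformly over such $z'$,

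$$\gamma I(z')+\mathbb E_{z'}c\ge L\phi(\gamma)-o(L).\tag{12}$$

Now let $m'=\mathbb E_zu$, which we may assume positive, and let $z'=uz/m'$. Since $z\ge m'z'$,

$$\mathbb E_{z'}\iota\ge\log m'+D(z'\|P\times q)\ge\log m'+I(z').$$

The expectation in (b) is thus at least

$$-\gamma+m'\bigl[\gamma I(z')+\mathbb E_{z'}c-L\phi(\gamma)\bigr].$$

If $m'\ge m$, this is at least $-o(L)$ by (12). Otherwise it is at least $-\gamma-mL\phi(\gamma)$. Let $m\to0$.

*Proof of (a).* Given $\varepsilon>0$, choose $\ell$ and a channel with input law $\nu_\ell$ such that $I+\alpha\mathbb Ed\le\ell(\Lambda+\varepsilon)$. Let $Q_\ell$ be its output law, and put

$$\psi(a')=-\log\sum_{b'}Q_\ell(b')e^{-\alpha d(a',b')}\ge0.$$

The Gibbs variational principle gives $\mathbb E_{\nu_\ell}\psi\le\ell(\Lambda+\varepsilon)$.

For each tiling above, let $Q$ be the product of copies of $Q_\ell$ on the tiles, with fixed symbols elsewhere. The channel $z(b\mid a)\propto Q(b)e^{-c(a,b)}$ satisfies

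$$G_0(z)\le D(z\|P\times Q)+\mathbb E_zc=\mathbb E_P\sum_{\rm tiles}\psi+O(\ell).$$

Averaging over the tilings gives $\min G_0\le(L/\ell)\mathbb E\psi(\bar A)+O(\ell)\le L(\Lambda+\varepsilon)+o(L)$. ∎

For rational $\eta\in(0,1)$, set

$$R_+=\frac{\phi(1)-\phi(1-\eta)}\eta,\qquad R_-=\frac{\phi(1+\eta)-\phi(1)}\eta,\qquad\omega_\eta=R_+-R_-.$$

By concavity of $\phi$, we have $\omega_\eta\ge0$ and $\omega_\eta\to\omega(\alpha)$ as $\eta\to0$.

The next lemma is the central inequality. It says that a stable state with large conditional entropy must be a suboptimal test channel.

**Lemma 7.** For almost every source sequence, uniformly over $s\in[0,1/2]$ and $z\in\mathcal Z$ satisfying (9),

$$G_0(z)-L\Lambda\ge\frac{\eta s}2\bigl(h(z)-L\omega_\eta\bigr)-o(L).$$

*Proof.* By (9), we can choose $\theta_b\in[0,1]$ so that $u(a,b)=\theta_bz(b\mid a)$ satisfies

$$\sum_az(a,b)u(a,b)=s\,q(b)-\delta_b,\qquad0\le\delta_b\le\min\{q(b),5\tau\}.$$

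Then $\mathbb Eu=s-o(1)$. Also $u(a,b)\log z(b\mid a)\ge-1/e$, and

$$\sum_b\delta_b\log\frac1{q(b)}\le\sum_b\delta_b\log\frac1{\delta_b}=o(1).$$

Hence $\mathbb E[u\iota]\ge sH(q)-1$ for large $n$.

Let $\Xi=\iota+c-L\Lambda$, so that $\mathbb E\Xi=G_0(z)-L\Lambda$. Lemma 6(b) with weight $u$ and $\gamma=1-\eta$ gives

$$\mathbb E[u\Xi]\ge\eta s\,(H(q)-LR_+)-o(L).$$

With the constant weight $s$ and $\gamma=1+\eta$, it gives

$$\mathbb E[s\Xi]\ge\eta s\,(LR_--I(z))-o(L).$$

With the weights $1-u$ and $1-s$ and $\gamma=1$, it gives

$$\mathbb E[(2-u-s)\Xi]\ge-o(L).$$

Add the three inequalities and use $H(q)-I(z)=h(z)$. ∎

## 4. Proof of Theorem 1

By Borel–Cantelli, the conclusion of Proposition 5 holds almost surely for all large $n$. Fix $\eta$ and put

$$p_t=\frac{h(Z_t)}L-\omega_\eta,\qquad g_t=\frac{G_0(Z_t)}L-\Lambda+s_tp_t.$$

Note that $p_t\le\log|\mathcal Y|$. Inequality (4) gives

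$$g_{t_2}\le g_{t_1}+\sum_{t_1\le t<t_2}(s_{t+1}-s_t)p_t+o(1).\tag{13}$$

Only $o(r)$ times are bad, and $s_{t+1}-s_t\le3/r$. So there is a good time $t_1$ with $-o(1)\le s_{t_1}\le0$. By (10) and Lemma 6(a), $g_{t_1}\le o(1)$.

Fix $\varepsilon\in(0,1/2)$, and let $t_2$ be the first time with $s_{t_2}\ge\varepsilon$. By (13), $g_{t_2}\le\varepsilon\log|\mathcal Y|+o(1)$.

At every good time $t\ge t_2$, Lemma 7 gives $g_t\ge(1+\eta/2)s_tp_t-o(1)$. Put $\vartheta=(1+\eta/2)^{-1}<1$ and $g^+=\max(g,0)$. At these times,

$$p_t\le\vartheta g_t^+/s_t+o(1).$$

Bad times contribute $o(1)$ to (13). Hence for all $t\ge t_2$,

$$g_t^+\le\varepsilon\log|\mathcal Y|+o(1)+\vartheta\sum_{t_2\le j<t}\frac{s_{j+1}-s_j}{s_j}\,g_j^+.$$

The sum of $(s_{j+1}-s_j)/s_j$ over $t_2\le j<r$ is $\log(1/(2\varepsilon))+o(1)$. The discrete Gronwall inequality therefore yields

$$g_r\le\varepsilon(2\varepsilon)^{-\vartheta}\log|\mathcal Y|+o(1).$$

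Because $\vartheta<1$, letting $\varepsilon\to0$ gives $\limsup_n g_r\le0$.

Lemma 6(b) with $u=1$ and $\gamma=1$ gives $G_0\ge L\Lambda-o(L)$. Since $s_r=1/2$, the final state satisfies

$$\frac{H(q)+\mathbb E_{Z_r}c}L-\Lambda=2g_r+\omega_\eta-\Bigl(\frac{G_0(Z_r)}L-\Lambda\Bigr)\le\omega_\eta+o(1).\tag{14}$$

It remains to pass from block entropy to code length. Take $k$ with $k/L\to\infty$ and $k=o(\log n)$. By the chain rule, $(k+1)H_k(Y)$ is at most the entropy of a uniformly random cyclic window of $Y$ of length $k+1$.

Apart from an $O(k/n)$ fraction of windows near the end, a window is specified by its position modulo $L$, fewer than $2L$ symbols from incomplete blocks, and its complete blocks. Code the complete blocks using $q$. Each block lies in at most $k+1$ windows, so

$$H_k(Y)\le H(q)/L+O(L/k).$$

Combining this with (14) and letting $\eta\to0$ gives $\limsup_n\mathcal E_k(Y)/n\le\Lambda+\omega(\alpha)$. Facts (F1) and (F2) now prove (a).

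For (b), the cost of a string is nondecreasing in the slope. So by (a), the selected output has limiting cost at most $\Lambda(\alpha+1/j)+\omega(\alpha+1/j)$ for every fixed $j$. The jumps of $\Lambda'$ on $[\alpha,\alpha+1]$ are summable, so this bound tends to $\Lambda(\alpha)$ as $j\to\infty$. The lower bound is (F2). ∎

### The final temperature has traps

Theorem 1 does not come from rapid mixing. Take a fair-coin source, binary Hamming distortion and $0<\alpha<\frac12\log2$. Run the sampler for $\mathcal E^{\rm blk}$ at the constant value $\beta=2$, starting from the all-zero string. Let $p$ be its stationary law and let $m=\lceil\tau N\rceil=n^{1-o(1)}$.

There are at most $(e2^L/\tau)^m$ strings with exactly $m$ nonzero blocks. In each of them $q(b)+\tau\le3\tau$ for all $b\ne0$. So each has energy at least $m[\log(1/(3e\tau))-\alpha L]$ above that of the zero string.

By reversibility, the probability of being at $y$ at any given time is at most $p(y)/p(0)$. The probability of having exactly $m$ nonzero blocks at a given time is thus at most

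$$\bigl(9e^3\,2^{-L}e^{2\alpha L}\bigr)^m\le e^{-m}.$$

With high probability, fewer than $m$ blocks are nonzero throughout the first $e^{m/2}$ steps. During that time the cost is at least $\alpha/2-o(1)$, whereas $\Lambda(\alpha)=\alpha/2-\log\cosh(\alpha/2)$.

## 5. Proof of Theorem 2

Put $\ell=\lceil\sqrt k\rceil$ and $M=\lfloor2^{\ell/2}\rfloor$. Divide the positions into $M$ intervals whose lengths differ by at most one. Let $y^*$ minimize $\mathcal E_\ell$, with value $\mathcal E^*$. By (F3), $\mathcal E^*/n\to\Lambda$ almost surely.

Fix $\varepsilon\in(0,1/2)$, and call $y$ *high* if $\mathcal E_k(y)\ge\mathcal E^*+4\varepsilon n$.

*Step 1: a high string can be improved on one interval.* Let $\theta$ and $\theta^*$ be optimal predictors of orders $k$ and $\ell$ for $y$ and $y^*$ respectively. Both energies are sums of nonnegative per-position costs. On some interval $S$, the cost of $y$ exceeds that of $y^*$ by at least $4\varepsilon n/M$.

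Choose a word $w\in\mathcal Y^\ell$ occurring at most $n2^{-\ell}$ times in $y$. Form $y'$ from $y$ by copying $y^*$ onto $S$, and then writing copies of $w$ inside $S$ at spacing $\lfloor k/2\rfloor$.

Predict $y'$ as follows. If the length-$k$ context contains $w$, use $(1-\varepsilon)\theta^*+\varepsilon/|\mathcal Y|$. Otherwise use $\theta$. Finally, mix this predictor with the uniform one at weight $1/n$, which adds at most $O(1)$ to the total cost. There are three kinds of position.

- The at most $2k$ positions just after the two boundaries of $S$ cost $O(\log n)$ each.
- Other positions outside $S$ keep their old cost, unless their context contains $w$. There are at most $kn2^{-\ell}=o(n/M)$ exceptions, each costing $O_\varepsilon(1)$.
- Other positions inside $S$ have $w$ in their context. All but an $O(\ell/k)$ fraction cost at most $2\varepsilon$ more than in $y^*$. The rest cost $O_\varepsilon(1)$ each.

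So for large $n$,

$$\mathcal E_k(y')\le\mathcal E_k(y)-\varepsilon n/M.\tag{15}$$

*Step 2: the chain leaves the high set.* Any two strings agreeing outside one interval have energies differing by $O(n\log M/M)$. To see this, take the optimal predictor of either string, mix it with the uniform predictor at weight $1/M$, and apply it to the other string.

Let $p\propto e^{-k\mathcal E_k}$ be the stationary law, $\Pi$ the heat-bath kernel, and $\mathcal D$ its Dirichlet form. Join each high $y$ to its $y'$ by changing the symbols of $S$ one at a time. By the preceding paragraph, every edge $(u,u')$ of this path satisfies

$$p(u)\Pi(u,u')\ge p(y)\,e^{-O(kn\log M/M)}.$$

Each edge and each endpoint belongs to at most $Q=M|\mathcal Y|^{n/M+1}$ paths.

Let $f$ be supported on high strings. Use $f(y)^2\le2f(y')^2+2(f(y)-f(y'))^2$, inequality (15), and Cauchy–Schwarz along the paths. This gives

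$$\|f\|_{L^2(p)}^2\le2Qe^{-k\varepsilon n/M}\|f\|_{L^2(p)}^2+e^{O(kn\log M/M)}\,\mathcal D(f).$$

The first coefficient is at most $1/2$ for large $n$, and $k\log M/M=o(2^{-\sqrt k/3})$.

The kernel $\Pi$ is an average of orthogonal projections, so it is positive semidefinite. Its restriction to the high set therefore has norm at most $1-\gamma$, where $\gamma=\exp(-o(n2^{-\sqrt k/3}))$. Since $\min p\ge e^{-O(kn)}$, the probability of remaining high for $r$ steps is at most $e^{O(kn)-\gamma r}\le e^{-n}$.

*Step 3: the energy stays low.* Suppose the chain reaches a string $y$ that is not high. Reversibility gives $\Pi^t(y,u)\le p(u)/p(y)$ for every $t$. So the conditional probability that the final energy exceeds $\mathcal E^*+5\varepsilon n$ is at most $|\mathcal Y|^ne^{-k\varepsilon n}$.

Both failure probabilities are summable in $n$. By Borel–Cantelli, and since $\varepsilon$ is arbitrary, $\limsup_n\mathcal E_k(Y)/n\le\Lambda$ almost surely. Facts (F1) and (F2) finish the proof. ∎

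## References

1. S. Jalali and T. Weissman, Rate-distortion via Markov chain Monte Carlo, arXiv:0808.4156. Journal version: Block and sliding-block lossy compression via MCMC, *IEEE Trans. Commun.*, 2012.
2. E.-H. Yang, Z. Zhang and T. Berger, Fixed-slope universal lossy data compression, *IEEE Trans. Inform. Theory* 43, 1997.
3. D. Baron and T. Weissman, An MCMC approach to universal lossy compression of analog sources, arXiv:1107.2972.
4. S. Jalali, A. Montanari and T. Weissman, Lossy compression of discrete sources via Viterbi algorithm, arXiv:1011.3761.
5. A. Gupta, S. Verdú and T. Weissman, Rate-distortion in near-linear time, *Proc. ISIT*, 2008.
6. C. Gioran and I. Kontoyiannis, Lossy compression in near-linear time via efficient random codebooks and databases, arXiv:0904.3340.
7. S. B. Korada and R. Urbanke, Polar codes are optimal for lossy source coding, arXiv:0903.0307.
8. J. Ziv, Coding of sources with unknown statistics, Part II, *IEEE Trans. Inform. Theory* 18, 1972.
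9. E. Plotnik, M. J. Weinberger and J. Ziv, Upper bounds on the probability of sequences emitted by finite-state sources and on the redundancy of the Lempel–Ziv algorithm, *IEEE Trans. Inform. Theory* 38, 1992.
10. P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*, AMS, 1996.
11. R. Blahut, Computation of channel capacity and rate-distortion functions, *IEEE Trans. Inform. Theory* 18, 1972.
12. K. Rose, Deterministic annealing for clustering, compression, classification, regression, and related optimization problems, *Proc. IEEE* 86, 1998.
13. D. J. Strouse and D. J. Schwab, The deterministic information bottleneck, *Neural Computation* 29, 2017.
14. K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu, Locally stationary distributions: a framework for analyzing slow-mixing Markov chains, arXiv:2405.20849.
15. C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan, How to escape saddle points efficiently, *Proc. ICML*, 2017.
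16. D. Ornstein and B. Weiss, How sampling reveals a process, *Ann. Probab.* 18, 1990.
17. J. C. Kieffer, Sample converses in source coding theory, *IEEE Trans. Inform. Theory* 37, 1991.
18. R. Holley and D. Stroock, Simulated annealing via Sobolev inequalities, *Comm. Math. Phys.* 115, 1988.
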